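# A Rosenberg theorem for weighted clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thapper and Živný showed that every rigid-core weighted clone with a positive weighting contains a weighting supported on binary idempotent operations, on majority and minority operations, or on semiprojections. We drop the rigid-core hypothesis and replace each of their cases by a normal form. In particular, the mixed majority–minority case reduces to one explicit weighting on a Boolean cube. We show that none of the normal forms can be omitted. We then describe the tractable minimal idempotent weighted clones, and determine the possible least arities of positive weightings in finite-valued weighted clones.

## 1. Introduction

### Definitions

Let $D$ be a finite set with $|D|\ge2$. For a clone $C$ on $D$, let $C^{(k)}$ be its $k$-ary part, with projections $e_1,\dots,e_k$. Write $\langle F\rangle$ for the clone generated by $F$. A clone is *minimal* if it contains a nonprojection and is generated by each of its nonprojections.

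A $k$-ary *weighting* of $C$ is a formal rational combination $\omega=\sum_{f\in C^{(k)}}\omega(f)f$ whose coefficients sum to zero and are negative only on projections. Its *support* is $\{f:\omega(f)>0\}$. It is *positive* if its support contains a nonprojection.

A *weighted clone* with *support clone* $C$ is a nonempty set $W$ of weightings of $C$ that is closed under nonnegative rational combinations of equal arity. It must also be closed under those superpositions
$$\omega[g_1,\dots,g_k]=\sum_f\omega(f)\,f(g_1,\dots,g_k),\qquad g_i\in C^{(\ell)},$$
whose result is a weighting. It is a *rigid core* if $C$ is idempotent.

The valued constraint language $\operatorname{Imp}(W)$ consists of the functions $\phi:D^m\to\mathbb Q\cup\{\infty\}$ such that $C$ preserves the set $\{\phi<\infty\}$, and $\sum_f\omega(f)\phi(f(x_1,\dots,x_k))\le0$ for all $\omega\in W$ and all $x_i$ in that set.

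Let $\langle\omega\rangle$ be the clone generated by the support of $\omega$. Let $W(\omega)$ be the least weighted clone with support clone $\langle\omega\rangle$ that contains $\omega$. We identify a weighting with its extensions by zero, so $\omega\in W$ implies $W(\omega)\subseteq W$. A weighted clone $W$ is *minimal* if it contains a positive weighting and $W=W(\omega)$ for every positive $\omega\in W$.

### Previous results

Rosenberg [14] divided the minimal clones into five types. Creed and Živný [4] (see also [3]) proved a weighted analogue, which was strengthened as follows.

**Theorem (Thapper–Živný [18]).** *A rigid-core weighted clone with a positive weighting contains a weighting whose support consists of one of the following:*

- *(1) binary idempotent nonprojections;*
- *(2a) majority operations;*
- *(2b) minority operations;*
- *(2c) majority operations of total weight 2 and minority operations of total weight 1;*
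- *(3) semiprojections of some arity $k\ge3$.*

To my knowledge this is still the strongest such theorem for arbitrary finite domains. More is known for $|D|=2$ [4, 5]. The dichotomy theorem for valued CSPs [2, 7, 10, 20] characterises tractability by cyclic weightings, but does not describe the minimal weighted clones. For unweighted clones, Brady described the minimal clones with a Taylor operation and coarsely classified the binary minimal clones [1, Theorems 2 and 3].

### New results

Call a $k$-ary operation $f$ *elementary* if $f(x)=x_1$ whenever two entries of $x$ coincide. For $k=1$ this is no condition. For $k=2$ it means that $f$ is idempotent. For $k\ge3$ it means that $f$ is $e_1$ or a semiprojection onto the first coordinate. An elementary nonprojection has arity at most $|D|$.

Let $\sigma(x_1,\dots,x_k)=(x_2,\dots,x_k,x_1)$. For a $k$-ary operation $f$, define a map and two formal sums:
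$$\hat f=(f,f\sigma,\dots,f\sigma^{k-1}):D^k\to D^k,\qquad [f]=\sum_{j=0}^{k-1}f\sigma^j,\qquad E_k=e_1+\dots+e_k .$$
Let $\mathrm{maj}$ and $\mathrm{mnr}$ be the Boolean majority and minority operations, acting coordinatewise on $\{0,1\}^d$.

**Theorem 1.** *Every weighted clone on $D$ with a positive weighting contains a weighting of one of the following five* standard *types.*

- **(R)** $\sum_{t\in T}\rho_t[t]-E_k$, *where the $\rho_t>0$ sum to 1, the $t\in T$ are elementary of arity $k\le|D|$, and all the maps $\hat t$ are retractions of $D^k$ onto the same proper subset.*
- **(P)** $[f]-E_k$, *where $f$ is elementary of arity $k\le|D|$, the clone $\langle f\rangle$ is minimal, $\hat g$ is a permutation for every $k$-ary $g\in\langle f\rangle$, and $\hat f$ has prime order.*
- **(M)** $3m-E_3$, *where $m$ is a majority operation that generates a minimal clone.*
- **(A)** $3\,\mathrm{mnr}-E_3$, *for some identification of $D$ with $\{0,1\}^d$.*
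- **(C)** $2\,\mathrm{maj}+\mathrm{mnr}-E_3$, *for some identification of $D$ with $\{0,1\}^d$.*

In a rigid core $k=1$ is impossible. So Theorem 1 implies the Thapper–Živný theorem and sharpens each of its cases. For example, **cases (2b) and (2c) can be deleted unless $|D|$ is a power of two.** The reduction of (2a) and (2b) to minimal clones could also be obtained from Rosenberg's theorem and the crispness results of [18]. The main new content is in (R), (P) and (C).

**Theorem 2 (sharpness).**

1. *If $\eta$ has type (P), (M), (A) or (C), then $W(\eta)$ is minimal. In the last three cases, all its standard weightings have the same type as $\eta$.*
2. *For every $k\ge1$ and prime $p$, there is a weighted clone with a positive weighting whose standard weightings all have type (P), arity $k$ and order $p$.*
3. *For every $k\ge1$ and every positive rational probability vector $\rho$, there is a weighted clone with exactly one standard weighting, and that weighting has type (R), arity $k$ and coefficients $\rho$.*

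Call a positive weighting $\omega$ *irreducible* if $\langle\omega'\rangle=\langle\omega\rangle$ for every positive $\omega'\in W(\omega)$. Every positive weighting of a minimal weighted clone is irreducible. A *weak near-unanimity* (WNU) operation is an idempotent operation $w$ with $w(y,x,\dots,x)=w(x,y,\dots,x)=\dots=w(x,\dots,x,y)$.

**Theorem 3 (tractability).** *Let $\omega$ be irreducible, let $C=\langle\omega\rangle$ be idempotent, and let $W=W(\omega)$. Exactly one of the following holds.*

1. *On some two-element subset of $D$, every operation of $C$ is a projection. Then $\operatorname{Imp}(W)$ is NP-hard.*
2. *$D$ is a vector space over a prime field, $C=\langle x-y+z\rangle$, and $W$ contains all weightings of $C$. Then $\operatorname{Imp}(W)$ is solved by Gaussian elimination.*
3. *$C$ has WNU operations of all arities at least 3, and $W$ contains a weighting of type (M), a weighting of type (C), or a positive binary weighting supported on commutative operations. Then $\operatorname{Imp}(W)$ is solved by the third level of the Sherali–Adams hierarchy.*

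Thus, if $\mathrm P\ne\mathrm{NP}$, a minimal rigid-core weighted clone is tractable if and only if it is generated by a weighting of type (M), (A) or (C), or by a commutative binary weighting.

Following [18], call a weighted clone *finite-valued* if its support clone is the clone $I_D$ of all idempotent operations. The relation between cases (1) and (3) for these weighted clones was left open there.

**Theorem 4.** *Let $|D|\ge3$. The least arity of a positive weighting in a finite-valued weighted clone on $D$ can take exactly the values $2,\dots,|D|-1$. For finite-valued weighted clones, case (3) of the Thapper–Živný theorem implies case (1) if and only if $|D|=3$.*

### Results used

A finite idempotent algebra is *plain* if it has at least two elements and all its proper subalgebras are singletons. We use the following published facts.

- **(F1)** A clone on $D$ that contains a nonprojection contains one of arity at most $\max(3,|D|)$. This follows from Świerczkowski's lemma [15].
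- **(F2)** The clones of idempotent self-dual Boolean operations are the clone of projections, $\langle\mathrm{maj}\rangle$, $\langle\mathrm{mnr}\rangle$ and $\langle\mathrm{maj},\mathrm{mnr}\rangle$. The last contains all such operations [13].
- **(F3)** The clone of a plain idempotent algebra with at least three elements contains the ternary discriminator, a semilattice operation, or the operation $x-y+z$ of an elementary abelian $p$-group. These alternatives come from the three families in Szendrei's classification [16].
- **(F4)** Suppose that a finite idempotent algebra has no WNU term operation of some arity at least 3. Then some quotient $B$ of a subalgebra is either a two-element algebra whose operations are projections, or a plain affine algebra. In the latter case $B$ is an elementary abelian $p$-group, its operations are affine, and $x-y+z$ is a term operation. See [9, Theorem 1.6], [12, Proposition 3.1] and [17].
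- **(F5)** If the supports of the fractional polymorphisms of a finite language contain WNU operations of all arities at least 3, then the third Sherali–Adams level solves the language [19].

Facts (F4) and (F5) are needed only for Theorem 3.

## 2. Convex functions and lifting

Fix a positive $n$-ary weighting $\omega$ of a clone $C$. An *algebra* will mean a finite algebra in the variety generated by $(D;C)$. The free algebra on $k$ generators is $C^{(k)}$.

For an algebra $A$, let $\mathbb QA$ be the vector space with basis $A$. Functions and homomorphisms on $A$ are extended linearly to $\mathbb QA$. Let $K(A)$ be the cone generated by the finitely many vectors
$$\omega[a]=\sum_f\omega(f)\,f(a),\qquad a\in A^n .$$
Write $\mu\to\nu$ if $\nu-\mu\in K(A)$. This relation is transitive, and it is preserved by nonnegative combinations and by homomorphisms.

Call $u:A\to\mathbb Q$ *convex* if $u(\omega[a])\le0$ for all $a\in A^n$. Constants are convex. So are nonnegative combinations of convex functions, and pullbacks of convex functions along homomorphisms.

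Call $A$ *reversible* if $K(A)$ is a linear subspace. Call $A$ *flat* if all its convex functions are constant.

**Lemma 1.**

- (a) *The weightings that lie in the cones $K(C^{(k)})$ form the least weighted clone with support clone $C$ that contains $\omega$.*
- (b) *Let $Q\subseteq\mathbb QA$ be a nonempty polytope and let $\mu\in\mathbb QA$. Suppose that for every convex $u$ there is $\nu\in Q$ with $u(\nu)\le u(\mu)$. Then $\mu\to\nu$ for some $\nu\in Q$.*
- (c) *If $h:A\to B$ is a surjective homomorphism and $u$ is convex on $A$, then $h_*u(b)=\min\{u(a):h(a)=b\}$ is convex on $B$.*
- (d) *(Lifting.) Let $h$ be as in (c). Let $\mu\in\mathbb QA$ and $\nu'\in\mathbb QB$ be nonnegative, with $h\mu\to\nu'$. Then $\mu\to\nu$ for some $\nu\ge0$ with $h\nu=\nu'$.*

*Proof.* (a) Superposition with a fixed tuple is a homomorphism of free algebras, so these weightings form a weighted clone. Conversely, to obtain $\sum_jc_j\omega[g^j]$, add copies $c_j\omega$ on disjoint blocks of variables and then perform a single superposition. This is the argument of [3, Lemma 6.4].

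(b) Otherwise the rational polyhedra $Q$ and $\mu+K(A)$ are disjoint. Then some rational functional $u$ satisfies $\sup_{\mu+K(A)}u<\min_Qu$. It is bounded above on $K(A)$, hence convex, and it violates the hypothesis.

(c) Given $b\in B^n$, choose $a_i\in h^{-1}(b_i)$ minimising $u$. Then $h_*u(f(b))\le u(f(a))$, with equality if $f$ is a projection. Only projections have negative weight, so $h_*u(\omega[b])\le u(\omega[a])\le0$.

(d) Let $Q=\{\nu\ge0:h\nu=\nu'\}$. For convex $u$, part (c) gives
$$\min_Qu=h_*u(\nu')\le h_*u(h\mu)\le u(\mu).$$
Now apply (b). ∎

By (b), $A$ is flat if and only if $K(A)$ contains every vector with coefficient sum zero. In particular, flat algebras are reversible. Also by (b), $A$ is reversible whenever its convex functions form a linear space.

**From here to the end of Section 6, $C=\langle\omega\rangle$.** Parts (a) and (b) of the next lemma are standard; see [3, 10, 19]. Passing weightings to quotient algebras also appears in [10].

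**Lemma 2.**

- (a) *The minimisers of a convex function form a subalgebra.*
- (b) *For every $k$ there is $\nu$, strictly positive on all of $C^{(k)}$, with $E_k\to\nu$.*
- (c) *Let $h$ be a homomorphism from $C^{(k)}$ onto a reversible algebra. Suppose that $h(s)=h(e_i)$ for a nonprojection $s$. Then $W(\omega)$ contains a positive weighting whose support is mapped by $h$ into $\{h(e_1),\dots,h(e_k)\}$.*

*Proof.* (a) We may assume $\min u=0$. If $u(a_1)=\dots=u(a_n)=0$, then $u(\omega[a])\le0$ forces $u(f(a))=0$ for every $f$ in the support of $\omega$. These operations generate $C$.

(b) By averaging, among the $\nu\ge0$ with $E_k\to\nu$ there is one whose support $Y$ contains the supports of all the others. In particular, $Y$ contains the projections.

Let $g\in Y^n$. Then $\nu+\varepsilon\omega[g]\ge0$ for small $\varepsilon>0$. If $\omega(f)>0$ and $f(g)\notin Y$, this vector would be positive at $f(g)$, contrary to the choice of $Y$. So $Y$ is a subalgebra, and hence $Y=C^{(k)}$.

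(c) Take $\nu$ from (b) and let $0<\varepsilon\le\min(1,\nu(s))$. Reversibility gives $h\nu\to hE_k$, and hence
$$h(\nu-\varepsilon s)\to h(E_k-\varepsilon e_i).$$
By lifting, $\nu-\varepsilon s\to\nu'$ for some $\nu'\ge0$ with $h\nu'=h(E_k-\varepsilon e_i)$. The required weighting is $\nu'+\varepsilon s-E_k$. ∎

**Lemma 3.** *Every weighted clone $W$ with a positive weighting contains an irreducible weighting.*

*Proof.* Call a weighting small if its arity is at most $\max(3,|D|)$. By (F1) and Lemma 2(b), $W(\eta)$ contains a small positive weighting whenever $\eta$ is positive. Small weightings generate only finitely many clones, so we can choose a small positive $\omega\in W$ with $\langle\omega\rangle$ minimal under inclusion.

If $\omega'\in W(\omega)$ is positive, take a small positive $\omega''\in W(\omega')$. Then $\langle\omega''\rangle\subseteq\langle\omega'\rangle\subseteq\langle\omega\rangle$, and the choice of $\omega$ forces equality. ∎

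For an algebra $B$, let $C_B$ be its clone of term operations, and let $\pi:C\to C_B$ be the natural surjection. Each $C_B^{(k)}$ is a subalgebra of a power of $B$, and $\pi:C^{(k)}\to C_B^{(k)}$ is a homomorphism of algebras.

Part (a) of the next lemma is a weighted version of the fact that a minimal clone inherits absorption identities from its nontrivial images [6, 11].

**Lemma 4.** *Let $\omega$ be irreducible, let $C$ be idempotent, and suppose that $C_B$ contains a nonprojection.*

- (a) *If all the algebras $C_B^{(k)}$ are reversible, then $\pi$ maps only projections to projections. If moreover $C_B$ contains a Mal'tsev operation, then $\pi$ is an isomorphism.*
- (b) *If all subalgebras of $B$ are flat, then all the algebras $C_B^{(k)}$ are flat, and $C_B$ is a minimal clone.*

*Proof.* (a) Suppose that a nonprojection is mapped to a projection. Lemma 2(c) then gives a positive weighting whose support acts on $B$ by projections. By irreducibility this support generates $C$, contrary to the assumption on $C_B$.

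Now let $\pi q$ be a Mal'tsev operation, and suppose that $\pi f=\pi g$. Since $|B|\ge2$, distinct projections have distinct images. So the identities
$$q(x,y,y)=x,\qquad q(f(\mathbf x),g(\mathbf x),z)=z,$$
which hold in $B$, also hold in $D$. Putting $z=g(\mathbf x)$ gives $f=g$.

(b) We show by induction on $m$ that every subalgebra $R$ of $B^m$ is flat. Let $u$ be convex on $R$, and let $h$ be the projection of $R$ onto its first coordinate. By idempotence, the fibres of $h$ are subalgebras, and they embed in $B^{m-1}$. So $u$ is constant on each fibre. Also $h_*u$ is constant, because $h(R)$ is flat. Hence $u$ is constant.

Let $g\in C_B^{(k)}$ be a nonprojection. Flatness gives $\pi E_k\to kg$. Lifting gives a positive weighting in $W(\omega)$ with support in $\pi^{-1}(g)$. This support generates $C$, so $g$ generates $C_B$. ∎

**Lemma 5.** *Let $C$ be idempotent. An algebra $B$ is flat in each of the following cases.*

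- (a) *$B$ is plain, $|B|\ge3$, and its automorphism group is transitive.*
- (b) *$|B|=2$ and $C_B=\langle q\rangle$ with $q\in\{\mathrm{maj},\mathrm{mnr}\}$.*

*Proof.* (a) By Lemma 2(a), a nonconstant convex function has a unique minimiser. Suppose that such a function exists. By transitivity, for each $b\in B$ there is a convex function $u_b$ with unique minimiser $b$, and we may assume that its values sum to zero.

Let $a\ne b$. The minimiser changes along the segment from $u_a$ to $u_b$, so some rational interior point of the segment has two minimisers. That function is constant, hence zero. Thus $u_b$ is a negative multiple of $u_a$. For distinct $a,b,c$, it follows that $u_b$ is a positive multiple of $u_c$. This is impossible, because their minimisers differ.

(b) We have $C_B^{(3)}=\{e_1,e_2,e_3,q\}$. Apply $\pi$ to Lemma 2(b) and average over cyclic shifts of the variables. This puts a positive multiple of $3q-E_3$ in $K(C_B^{(3)})$. Evaluating at $(a,a,b)$ gives $b\to a$ if $q=\mathrm{maj}$, and $a\to b$ if $q=\mathrm{mnr}$. Since $a,b\in B$ are arbitrary, $B$ is flat. ∎

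## 3. Retractions and permutations

Fix $k$, and let $S$ be the set of elementary operations in $C^{(k)}$. Define $f*g=f\circ\hat g$. The map $\hat g$ commutes with $\sigma$, so $\widehat{f*g}=\hat f\circ\hat g$. For $g\in S$, the map $\hat g$ fixes every tuple with a repeated entry. Hence $S$ is a monoid with identity $e_1$, represented faithfully by $f\mapsto\hat f$.

Consider the condition

$$(*)\qquad\text{every }g\in C^{(k)}\text{ has a cyclic shift }g\sigma^j\text{ in }S.$$

The next proof uses an averaging idea related to the one in [8].

**Lemma 6.** *Assume $(*)$.*

- (a) *If some $\hat f$ with $f\in S$ is not bijective, then $W(\omega)$ contains a $k$-ary weighting of type (R).*
- (b) *Otherwise $S$ is a group, and $E_k\to[f]\to E_k$ for every $f\in S$.*

*Proof.* Average Lemma 2(b) over cyclic shifts. By $(*)$, this gives
$$E_k\to\sum_{f\in S}\lambda_f[f],\qquad\text{where all }\lambda_f>0\text{ and }\sum_f\lambda_f=1.$$
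For $g\in S$, apply the endomorphism $h\mapsto h\circ\hat g$ of $C^{(k)}$. We get $[g]\to\sum_f\lambda_f[f*g]$.

Let $u$ be convex on $C^{(k)}$, and put $U(g)=u([g])$. Then $U(g)\ge\sum_f\lambda_fU(f*g)$. So if $g$ minimises $U$ on $S$, then every $f*g$ with $f\in S$ also minimises $U$.

In case (b), $S$ is a finite monoid of permutations, hence a group. Therefore $U$ is constant for every convex $u$, and Lemma 1(b) gives both arrows.

In case (a), choose $r\in S$ so that $X=\hat r(D^k)$ has least size. Then $X\ne D^k$. Let $T$ be the set of $t\in S$ for which $\hat t$ is a retraction onto $X$.

For any $g\in S$, every positive power of $\hat r\hat g$ has its image inside $X$. By the choice of $r$, that image equals $X$. One of these powers is idempotent, so $T$ meets $S*g$. Taking $g$ to minimise $U$, we find $t\in T$ with
$$u([t])\le U(e_1)=u(E_k).$$
Apply Lemma 1(b) to the convex hull of $\{[t]:t\in T\}$, and discard the terms with coefficient zero. ∎

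Call a two-element subset of $D$ a *projection pair* if every operation of $C$ restricts to a projection on it.

**Lemma 7.** *Let $\omega$ be irreducible and assume $(*)$. Suppose that $S$ is a group that contains a nonprojection. Then $W(\omega)$ contains a $k$-ary weighting of type (P). If $k\ge2$, there is also a projection pair.*

*Proof.* By Lemma 6(b), $[f]-E_k\in W(\omega)$ for every $f\in S$. By irreducibility and $(*)$, every $k$-ary nonprojection of $C$ therefore generates $C$.

Fix a nonprojection $f\in S$, and replace $\omega$ by $[f]-E_k$. The new weighting is irreducible and generates the same clone. Lemma 6(b), applied to it, gives $-\omega\in K(C^{(k)})$. In any algebra, $\omega[a]$ is the image of $\omega$ under a homomorphism from $C^{(k)}$. So every algebra is now reversible.

*Step 1: there is a projection pair if $k\ge2$.* For $k\ge3$, any two-element subset will do, since $C=\langle f\rangle$.

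Let $k=2$. Then $C$ is idempotent and $S=C^{(2)}$. Every $\hat g$ is a permutation that fixes the diagonal pointwise, so
$$g(a,b)\ne g(b,a)\qquad\text{for all }g\in C^{(2)}\text{ and }a\ne b.\tag{1}$$
Let $B$ be a smallest subalgebra of $D$ with at least two elements. It is plain. If $|B|=2$, then (1) shows that $f$ is a projection on $B$, so $B$ is a projection pair.

Suppose that $|B|\ge3$. For distinct $a,b\in B$, the set
$$R=\{(g(a,b),g(b,a)):g\in C^{(2)}\}$$
is a symmetric subalgebra of $B^2$ that projects onto $B$. Each row $\{y:(x,y)\in R\}$ is a subalgebra, and by (1) it omits $x$. So each row is a singleton, and $R$ is the graph of an automorphism that exchanges $a$ and $b$. By Lemmas 5(a) and 4(b), $C_B$ is a minimal clone.

By (1), $C_B$ has no commutative binary operation. It therefore contains no semilattice operation. Nor does it contain $x-y+z$ for an odd prime $p$, since that operation generates $(x+y)/2$. By (F3), $C_B$ contains the discriminator, or $x+y+z$ in characteristic 2. Both are nonprojections that preserve every two-element subset. Since $C_B$ is minimal, all of $C_B$ preserves these subsets. This contradicts plainness.

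*Step 2: $C$ is minimal.* For $k=1$, every nonprojection has the form $g(x_i)$ with $g\in S\setminus\{e_1\}$, and so generates $C$.

Let $k\ge2$, and let $g\in C^{(m)}$ be a nonprojection. It suffices to find a $k$-ary nonprojection in $\langle g\rangle$. Suppose that there is none.

Let $g$ act as $e_i$ on a projection pair. Every operation $g(x_{j_1},\dots,x_{j_m})$ with all $j_l\le k$ is a projection, and restriction to the pair shows that it is $x_{j_i}$. Thus $g$ agrees with $e_i$ on the set $\Delta\subseteq D^m$ of tuples with at most $k$ distinct entries.

Restriction to $\Delta$ is a homomorphism from $C^{(m)}$ onto a subalgebra of $D^\Delta$, and that subalgebra is reversible. By Lemma 2(c), $W(\omega)$ contains a positive weighting whose support consists of operations that agree with projections on $\Delta$. Such an operation, applied to $k$-ary projections, returns a projection. So this support does not generate $f$, contrary to irreducibility.

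*Step 3: prime order.* If $k\ne2$, the only projection in $S$ is $e_1$, and we put $H=S$. If $k=2$, let $H$ be the subgroup of operations that act as $e_1$ on a fixed projection pair. It contains $f$ or $f\sigma$.

In both cases $H$ is a nontrivial group whose only projection is its identity. Choose $f'\in H$ of prime order. Then $[f']-E_k$ lies in $W(\omega)$ and has type (P). Here $(*)$ ensures that $\hat g$ is a permutation for every $g\in C^{(k)}$. ∎

## 4. Proof of Theorem 1

Suppose that $C^{(2)}=\{e_1,e_2\}$. Then $C$ is idempotent, and substituting only two variables into any operation of $C$ gives a projection. Hence every two-element subset $B\subseteq D$ is a subalgebra with self-dual operations. Moreover, an identity in two variables holds in $D$ if and only if it holds in $B$. We identify $B$ with $\{0,1\}$.

**Lemma 8.** *Let $\omega$ be irreducible, let $C^{(2)}=\{e_1,e_2\}$, and let $B$ be as above.*

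- (a) *If $C_B=\langle\mathrm{maj}\rangle$, then $W(\omega)$ contains all weightings of $C$, including one of type (M).*
- (b) *If $C_B=\langle\mathrm{mnr}\rangle$, then $W(\omega)$ contains all weightings of $C$, including one of type (A).*
- (c) *If $C_B=\langle\mathrm{maj},\mathrm{mnr}\rangle$, then $W(\omega)$ contains a weighting of type (C).*

*Proof.* (a) By Lemmas 5(b) and 4(b), $\pi E_3\to3\,\mathrm{maj}$. Lift this to $E_3\to\nu$. The majority identities involve two variables, so $\nu$ is supported on majority operations.

Evaluating at $(a,a,b)$ in any algebra gives $2a+b\to3a$, that is, $b\to a$. So every algebra is flat, and $W(\omega)$ contains all weightings of $C$. Lemma 4(b), applied to the algebra $D$, shows that $C$ is minimal. Any majority operation in $C$ therefore gives a weighting of type (M).

(b) By Lemmas 5(b) and 4, the algebras $C_B^{(k)}$ are flat and $\pi$ is an isomorphism. So $W(\omega)$ contains all weightings of $C$.

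Let $q=\pi^{-1}(\mathrm{mnr})$. Fix $o\in D$ and put $x\oplus y=q(x,o,y)$. Consider the axioms of an abelian group of exponent 2 with zero $o$, together with $q(x,y,z)=x\oplus y\oplus z$. These are identities in the variables $o,x,y,z$. They hold in $B$, hence in $D$. Thus $(D;q)\cong(\{0,1\}^d;\mathrm{mnr})$ for some $d$.

(c) By (F2), $C_B^{(k)}\cong B^N$ with $N=2^{k-1}-1$. The isomorphism evaluates an operation at one tuple from each complementary pair of nonconstant tuples.

By self-duality, all translations of $B^N=\{0,1\}^N$ are automorphisms. If $u$ is convex, the sum of all its translates is constant. So $-u$ differs by a constant from the sum of the other translates, and is convex. Thus the convex functions form a translation-invariant linear space. In particular, $B^N$ is reversible, and $\pi$ is an isomorphism by Lemma 4(a).

Take $k=N=3$. A translation-invariant space of functions is spanned by the characters $\chi_I(x)=(-1)^{\sum_{i\in I}x_i}$ that it contains. Suppose that some $\chi_I$ with $|I|\ge2$ is convex. Keeping two coordinates of $I$ and setting the third coordinate to 0 shows that $(-1)^{x+y}$ is convex on $B^2$. Then
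$$\chi_{\{1,2\}}+\chi_{\{1,3\}}+\chi_{\{2,3\}}$$
is convex on $B^3$. Its minimisers are the nonconstant triples, which are not closed under $\mathrm{maj}$. This contradicts Lemma 2(a).

Consequently every convex function on $C_B^{(3)}$ is a linear combination of a constant and of evaluations $g\mapsto g(x)\in\{0,1\}$. For $x\in\{0,1\}^3$ we have the integer identity
$$2\,\mathrm{maj}(x)+\mathrm{mnr}(x)=x_1+x_2+x_3 .$$
So Lemma 1(b) gives $\pi E_3\to2\,\mathrm{maj}+\mathrm{mnr}$. With $m=\pi^{-1}(\mathrm{maj})$ and $q=\pi^{-1}(\mathrm{mnr})$, we obtain $2m+q-E_3\in W(\omega)$.

Finally, fix $o\in D$ and put $x\oplus y=q(x,o,y)$ and $xy=m(x,o,y)$. Consider the axioms of a Boolean ring with zero $o$ (no unit is required), together with
$$q(x,y,z)=x\oplus y\oplus z,\qquad m(x,y,z)=xy\oplus yz\oplus zx .$$
These are identities in $o,x,y,z$. They hold in $B$ for $o=0$, and by self-duality for $o=1$. Hence they hold in $D$. A finite Boolean ring is isomorphic to $\mathbb F_2^d$ for some $d$, so $(D;m,q)\cong(\{0,1\}^d;\mathrm{maj},\mathrm{mnr})$. ∎

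**Proof of Theorem 1.** By Lemma 3, the weighted clone contains an irreducible weighting $\omega$. Let $k$ be the least arity of a nonprojection in $C=\langle\omega\rangle$.

If $k\le2$, all members of $C^{(k)}$ are elementary, so $(*)$ holds.

If $k\ge3$, take $B$ as above. By (F2), either Lemma 8 applies and we are done, or $C_B$ consists of projections. In the latter case, let $g\in C^{(k)}$ act as $e_i$ on $B$. Identifying two variables of $g$ gives a projection, and that projection is determined by its restriction to $B$. So $g(x)=x_i$ whenever $x$ has a repeated entry, and again $(*)$ holds.

When $(*)$ holds, $S$ contains a nonprojection. Lemmas 6 and 7 then give a weighting of type (R) or (P). ∎

## 5. Proof of Theorem 2

**Part 1.** Let $\omega\in W(\eta)$ be positive. We must show that $\eta\in W(\omega)$.

For types (P), (M) and (A), the clone $\langle\eta\rangle$ is minimal. So $\langle\omega\rangle=\langle\eta\rangle$, and $\omega$ is irreducible.

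*Type (P).* Condition $(*)$ is clear for $k\le2$. For $k\ge3$, each operation of $\langle f\rangle$ acts as one fixed projection on all subsets of size less than $k$, which gives $(*)$. Now Lemma 6(b) gives $\eta\in W(\omega)$.

*Types (M) and (A).* The only binary operations of $\langle\eta\rangle$ are projections, so Lemma 8 gives $\eta\in W(\omega)$. Since the clone is minimal, each of its nonprojections restricts on a two-element subset to a generator of $\langle\mathrm{maj}\rangle$ or $\langle\mathrm{mnr}\rangle$, respectively. This excludes standard weightings of all other types.

*Type (C).* The clone $\langle\eta\rangle$ is isomorphic to the Boolean clone $\langle\mathrm{maj},\mathrm{mnr}\rangle$. So it has no elementary nonprojection, exactly one majority operation and exactly one minority operation.

The first coordinate function $D\to\{0,1\}\subseteq\mathbb Q$ is nonconstant and is convex with respect to $\eta$. A weighting of type (M) or (A) in $W(\eta)$, evaluated at the tuples $(a,a,b)$, would force it to be constant. Thus $\eta$ is the only standard weighting in $W(\eta)$. Theorem 1, applied to $W(\omega)$, gives $\eta\in W(\omega)$.

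**Parts 2 and 3.** Let $D=\{1,\dots,k\}\times Z$ with $|Z|\ge2$, and write $x_i=(a_i,b_i)$. For $\tau:Z\to Z$ and $i\le k$, define
$$s_{\tau,i}(x_1,\dots,x_k)=\begin{cases}(a_i,\tau(b_i))&\text{if }a_1,\dots,a_k\text{ are distinct},\\ x_i&\text{otherwise.}\end{cases}$$
Then
$$s_{\tau,l}(s_{\tau_1,i_1},\dots,s_{\tau_k,i_k})=\begin{cases}s_{\tau\tau_l,\,i_l}&\text{if }i_1,\dots,i_k\text{ are distinct},\\ s_{\tau_l,\,i_l}&\text{otherwise.}\end{cases}\tag{2}$$
Let $G$ be a monoid of maps on $Z$, and let $C_G$ be the clone generated by the $s_{\tau,i}$ with $\tau\in G$. By (2), these generators are all the $k$-ary operations of $C_G$. Its operations of smaller arity are projections.

By induction on terms, every $g\in C_G^{(m)}$ has the form
$$g(x)=(a_i,\theta(a_1,\dots,a_m,b_i))$$
for some fixed $i$ and $\theta$. On $\{1\}\times Z$ it depends on at most one variable, so it is neither a majority nor a minority operation.

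Suppose that $m>k$ and $g$ is elementary. Replacing every $b_j$ by $b_i$ leaves $g(x)$ unchanged and produces a tuple with a repeated entry. So $\theta(a_1,\dots,a_m,b_i)=b_i$, and $g$ is a projection. Hence every standard weighting of $C_G$ has arity $k$ and type (R) or (P).

For Part 2, let $G$ be the group of translations of $Z=\mathbb Z_p$, and take all weightings of $C_G$. Every $\hat g$ with $g\in C_G^{(k)}$ is bijective, which excludes (R). For $k\ne2$ the group $S$ is $\mathbb Z_p$. For $k=2$ it is $\mathbb Z_p\times\{e_1,e_2\}$. In both cases, its nonprojections of prime order have order $p$.

For Part 3, let $\rho=(\rho_1,\dots,\rho_r)$ and $Z=\{0,\dots,r\}$. For $1\le j\le r$, let $\gamma_j$ send $0$ to $j$ and fix all other points. Then $\gamma_j\gamma_l=\gamma_l$, so $G=\{\mathrm{id},\gamma_1,\dots,\gamma_r\}$ is a monoid. Put
$$v_i=\sum_j\rho_js_{\gamma_j,i}-e_i,\qquad \eta=\sum_iv_i=\sum_j\rho_j[s_{\gamma_j,1}]-E_k .$$
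This weighting has type (R). The common image consists of the tuples in which two of the $a_i$ coincide or all the $b_i$ are nonzero.

By (2), each $\eta[g_1,\dots,g_k]$ with $g_l\in C_G^{(k)}$ is a sum of some of the $v_i$. By Lemma 1(a), every $k$-ary member of $W(\eta)$ therefore has the form $\sum_ic_iv_i$. A standard weighting gives each projection weight $-1$, so the only one in $W(\eta)$ is $\eta$. ∎

## 6. Proof of Theorem 3

The three cases exclude one another. A projection pair rules out both Mal'tsev and WNU operations. An affine WNU operation of arity $m$ over $\mathbb F_p$ has $m$ equal coefficients with sum 1, which is impossible when $p$ divides $m$.

Assume that case 1 fails, so there is no projection pair. Consider the standard weighting found in the proof of Theorem 1. Its support generates $C$, and its arity is at least 2 because $C$ is idempotent.

Type (P) is excluded by Lemma 7. Type (R) with $k\ge3$ is excluded because every two-element subset would be a projection pair.

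Suppose that the weighting has type (R) with $k=2$ and common image $X$. If $(a,b)\in X$ with $a\ne b$, then $t(a,b)=a$ and $t(b,a)=b$ for all $t\in T$. This would make $\{a,b\}$ a projection pair. So $X$ is the diagonal, and every $t\in T$ is commutative.

Thus $W$ contains a weighting of type (M), (A) or (C), or a commutative binary weighting. In particular, $C$ cannot act by projections on any two-element algebra.

If $C$ has WNU operations of all arities at least 3, then type (A) is impossible by the first paragraph, and case 3 holds.

Otherwise (F4) provides a plain affine algebra $B$ on an elementary abelian $p$-group. Its translations are automorphisms, and if $|B|=2$ then $C_B=\langle\mathrm{mnr}\rangle$. So $B$ is flat by Lemma 5. By Lemma 4, $C_B=\langle x-y+z\rangle$, the map $\pi$ is an isomorphism, and all the algebras $C^{(k)}$ are flat. Hence $W$ contains all weightings of $C$.

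Let $q=\pi^{-1}(x-y+z)$, fix $o\in D$, and put $x+y=q(x,o,y)$. As in Lemma 8(b), the identities of $B$ make $D$ an abelian group of exponent $p$ in which $q=x-y+z$. So case 2 holds.

It remains to check the complexity statements.

1. In case 1, the not-all-equal relation on the projection pair, with costs $0$ and $\infty$, belongs to $\operatorname{Imp}(W)$. Its CSP is NP-hard.
2. In case 2, we have $e_1-e_2\in W$. So each $\phi\in\operatorname{Imp}(W)$ is constant on $\{\phi<\infty\}$. That set is empty or an affine subspace, so an instance is a system of linear equations.
3. In case 3, take $\nu$ from Lemma 2(b). Then $\nu/k$ is a fractional polymorphism of $\operatorname{Imp}(W)$ with support $C^{(k)}$, so (F5) applies to every finite sublanguage. ∎

## 7. Proof of Theorem 4

In this section $C=I_D$, and convexity refers to the weighting called $\omega$ below. From Section 2 we use only Lemma 1, which does not assume $C=\langle\omega\rangle$. A positive weighting of $I_D$ has arity at least 2.

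**Every value $k$ with $2\le k\le|D|-1$ occurs.** Assume $\{0,1,\dots,k\}\subseteq D$. Call $x\in D^k$ *special* if it enumerates $\{1,\dots,k\}$. Let $s(x)=0$ for special $x$, and $s(x)=x_1$ otherwise. Let $W$ be the least weighted clone with support clone $I_D$ that contains $\omega=[s]-E_k$.

For $Y\subseteq D$ with $|Y|<k$, define
$$u_Y(d)=\begin{cases}0&\text{if }d\in Y,\\ 1&\text{if }d=0\notin Y,\\ k+1&\text{otherwise.}\end{cases}$$
If $x$ is not special, then $\omega[x]=0$. If $x$ is special, then $u_Y(\omega[x])\le k-(k+1)=-1$.

Fix $\ell<k$. On $I_D^{(\ell)}$, let $\psi$ be $0$ on projections and $1$ elsewhere, and put
$$\phi(g)=\psi(g)+k\sum_{a\in D^\ell}u_{\{a_1,\dots,a_\ell\}}(g(a)).$$
Let $g_1,\dots,g_k\in I_D^{(\ell)}$. If none of the tuples $(g_1(a),\dots,g_k(a))$ is special, then $\omega[g_1,\dots,g_k]=0$. Otherwise $\psi$ contributes at most $k$ to $\phi(\omega[g_1,\dots,g_k])$, and the second term contributes at most $-k$. So $\phi$ is convex.

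The function $\phi$ vanishes on projections and is positive elsewhere. By Lemma 1(a), $W$ has no positive $\ell$-ary weighting. So its least positive arity is $k$. For $|D|\ge4$ and $k=3$, this weighted clone satisfies case (3) of the Thapper–Živný theorem but not case (1).

**No larger value occurs.** Let $k=|D|\ge3$. Suppose that a finite-valued weighted clone $W$ has a positive weighting, but none of arity less than $k$. By Theorem 1, it contains a standard weighting $\omega$, whose arity must be $k$.

Put $F=I_D^{(k-1)}$. Apply Lemma 1(b) with $\mu=E_{k-1}$, taking $Q$ to be the convex hull of the vectors $(k-1)g$ for nonprojections $g\in F$. No $\nu\in Q$ satisfies $\mu\to\nu$, since $\nu-\mu$ would be a positive weighting in $W$. So some convex function $\phi$ on $F$ is larger at every nonprojection than its average over the projections. After averaging $\phi$ over cyclic shifts of the variables, its minimisers are exactly the projections.

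Evaluation at a nonconstant tuple maps $F$ onto $D$. Evaluation at two distinct nonconstant tuples maps $F$ onto $D^2$. Applying Lemma 1(c) to $\phi$ gives two facts.

- (i) For each $d\in D$, some convex function on $D$ has set of minimisers $D\setminus\{d\}$. To see this, evaluate at an enumeration of $D\setminus\{d\}$. Hence the indicator function of $d$ is convex.
- (ii) For $c\ne d$, some convex function on $D^2$ has set of minimisers $\{(c,d),(d,c)\}$. To see this, evaluate at $(c,d,\dots,d)$ and $(d,c,\dots,c)$.

By (i), every coefficient of $\omega[a]\in\mathbb QD$ is nonpositive. The coefficients sum to zero, so $\omega[a]=0$ for all $a\in D^k$. This excludes type (M). Types (A) and (C) would require $|D|=3$ to be a power of two. Thus
$$\omega=\sum_t\rho_t[t]-E_k,$$
where the $t$ are elementary nonprojections and the $\rho_t>0$ sum to 1.

Choose $a\in D^k$ and one of these operations $t$ with $t(a)\ne a_1$. Put $c=a_1$ and $d=t(a)$. The tuple $a$ has no repeated entry, so it enumerates $D$. Define a stochastic matrix on $D$ by
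$$P(a_i,y)=\sum_{t:\ t(\sigma^{i-1}a)=y}\rho_t .$$
Then $P(c,d)>0$. Also $P$ is doubly stochastic, because $\omega[a]=0$.

Take a function $v$ as in (ii), and write $v_b=v(\cdot,b)$. Let $b\in\{c,d\}^k$. Since $k\ge3$, the tuple $b$ has a repeated entry, so every $\hat t$ fixes it. Convexity of $v$ at the points $(a_j,b_j)$ gives
$$\sum_j(Pv_{b_j}-v_{b_j})(a_j)\le0 .\tag{3}$$
By double stochasticity, the left side is zero when $b$ is constant.

Put $w=v_d-v_c$. In (3), take $b_i=d$ and all other entries equal to $c$, and subtract the equality for the constant tuple $(c,\dots,c)$. This gives $(Pw-w)(a_i)\le0$. Exchanging the roles of $c$ and $d$ gives the reverse inequality. So $Pw=w$, and double stochasticity yields
$$\sum_{x,y}P(x,y)\bigl(w(x)-w(y)\bigr)^2=2\sum_xw(x)\,(w-Pw)(x)=0 .$$
Since $P(c,d)>0$, it follows that $w(c)=w(d)$. But (ii) gives
$$w(c)=v(c,d)-v(c,c)<0<v(d,d)-v(d,c)=w(d),$$
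a contradiction.

In particular, for $|D|=3$, every finite-valued weighted clone with a positive weighting has a positive binary weighting. Adding to it its image under the exchange of the two variables gives a weighting as in case (1) of the Thapper–Živný theorem. ∎
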